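# A short proof of the energy–Morawetz estimate for the Teukolsky system on perturbations of subextremal Kerr

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The main theorem of Szeftel [Sz, §4.3.1] is an energy–Morawetz estimate, without loss of derivatives, for the Teukolsky wave/transport system. It holds on perturbations of Kerr with $|a|<m$ that end on a spacelike hypersurface $\Sigma_*$, and it is an input to the proof of Kerr stability [Sz2].

**Previous work.** The only proof we know adapts Ma–Szeftel [MS2], which treats spacetimes reaching null infinity and rests on the microlocal multipliers of [MS1]. That proof scalarizes the system, extends the metric and the solution to infinite time and radius, controls the failure of the extension to be a tensor, and goes through §§8–11 of [MS2] again. On exact Kerr, estimates for all $|a|<m$ are due to [DRSR] for scalar waves and to [ST], [Mi] for the Teukolsky equation. Quasilinear scalar waves are treated in [DHRT]. A physical-space proof for scalar waves on exact Kerr with $|a|\le 0.75m$ is in [HK].

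**What is new.** We prove the theorem directly on the given spacetime. The only global estimate we quote is a derivative-losing bound on *exact* Kerr (§2.4), which [Sz] also quotes. No energy or Morawetz estimate on a perturbed spacetime is taken from [Sz], [MS1] or [MS2]. Three observations replace that machinery.

1. In an argument by contradiction, the exact Kerr bound removes all lower-order terms. Away from trapping, what remains is a measure transported along null geodesics of Kerr.
2. One line of Hamilton's equations, (17), shows that this measure vanishes on superradiant directions. The ordinary $\partial_\tau$-energy identity then has a sign.
3. At trapping, one explicit differential multiplier gives a sum of squares, (20), for every $|a|<m$.

The result is slightly stronger than that of [Sz]: it needs no relation between the final time and the radius of $\Sigma_*$, and it omits one data term. Its constants are not explicit. The other result of [Sz], the derivation of the system from the Einstein equations, is not our subject.

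**Borrowed ideas.** Combining a top-order estimate with a derivative-losing Kerr estimate is the scheme of [MS1, MS2, DHRT]. Contradiction arguments with defect measures [Gé] are classical; see [Bu]. That superradiant frequencies are not trapped is from [DRSR], and the geodesic structure behind (17) and (20) appears in [Va, Dy]. Multipliers with Killing fields as coefficients come from [AB], and our field $G$ is a multiple of the trapping operator of [HK]. The use of the transport equations follows [Ma, MS2].

## 2. Setting and statement

### 2.1 Kerr notation

Fix $|a|<m$ and, as in [Sz], constants $\delta_{\mathcal H}\ll\delta_{red}\ll\delta_{BL}\ll1-|a|/m$. Let $\Delta=r^2-2mr+a^2$, with larger root $r_+$, and $q=r+ia\cos\theta$. Put $r_{red}=r_+(1+\delta_{red})$ and $J=[r_+(1+2\delta_{BL}),10m]$.

We use the coordinates $(\tau,r,\theta,\varphi)$ of [Sz]. They are regular at the horizon, agree with Boyer–Lindquist coordinates over $J$, and have spacelike slices $\Sigma_\tau$. Let $Y$ be the Boyer–Lindquist field $\partial_r$, and set
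$$T=\partial_\tau,\quad Z=\partial_\varphi,\quad W=(r^2+a^2)T+aZ,\quad e_3=\Delta^{-1}W-Y,\quad e_4=|q|^{-2}(W+\Delta Y).$$
The horizontal fields $e_1,e_2$ complete the Kerr null frame. For $r\ge13m$ one has $Y=\partial_r+m^2r^{-2}T-\Delta^{-1}W$. For $r>r_+$ define
$$c=\frac{r-m}{2r\Delta},\qquad G=T-cW,\qquad \beta=(1/c)'-2r=2(r-m)+\frac{2m(m^2-a^2)}{(r-m)^2}>0. \tag{1}$$

Fields are sections of the spin-2 line bundle over $S^2$. Its Laplacian is $\mathring\Delta$ and its rotation generators are $\Omega=(\Omega_1,\Omega_2,Z)$. Let $\mathfrak d=\{T,r\partial_r,\Omega\}$. The notation $O(r^j)$ means a fixed, smooth, $\tau$-independent coefficient which is $\lesssim r^j$ with all its $\mathfrak d$-derivatives. Integrals use the measure $d\tau\,dr\,d\sigma_{S^2}$, or its analogue on hypersurfaces, with no factor $r^2$.

The basic symmetric operator is
$$\mathcal P=Y\Delta Y-\Delta^{-1}W^2+\mathcal Q=e_3\Delta e_3-e_3W-We_3+\mathcal Q,$$
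$$\mathcal Q=\mathring\Delta+2aTZ+a^2\sin^2\theta\,T^2-4ia\cos\theta\,T .$$
With $S=r\partial_r+1$, for large $r$,
$$\mathcal P=(S-1-2rT)S+\mathring\Delta+\mathcal R,\qquad \mathcal R=O(1)(T,\partial_r)\mathfrak d^{\le1}. \tag{2}$$

### 2.2 The system

Fix $\gamma>0$ and $0<\delta\le\frac13$. We work on
$$\{\tau_1\le\tau\le\tau_2,\quad r\ge r_+(1-\delta_{\mathcal H}),\quad \tau+r\le c_*+h_*(r)\},\qquad \tau_1\ge1,\quad |h_*'|\le\tfrac12 .$$
The inner boundary is $\mathcal A$. The outer boundary is $\Sigma_*$, on which we assume $r\ge1/\epsilon$.

An *error operator* $\mathcal E_j$, $j=1,2$, is a differential operator of order $\le j$ in $\mathfrak d$, with real second-order coefficients. Each coefficient $h$ satisfies $|\mathfrak d^{\le14}h|\lesssim\epsilon\min(r^2\tau^{-1-\gamma},\varrho)$, where

- $\varrho=1$ for the coefficients of $T$ and $T^2$;
- $\varrho=\tau^{-1-\gamma}$ for second-order terms containing no $T$;
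- $\varrho=\tau^{-1/2-\gamma}$ for all other terms.

For $s=\pm2$, the smooth fields $\phi=(\phi_0,\phi_1,\phi_2)$ satisfy
$$(\mathcal P-V_p+\mathcal E_2)\phi_p=F_p:=\Lambda_p+\mathcal E_1\phi+N_p,\qquad V_0=2,\quad V_1=V_2=4, \tag{3}$$
$$e_\sharp(r\phi_p)=\kappa r\phi_{p+1}+O(r^{-1})\phi_p+O(1)n_p+r^{-\iota}\mathcal E_1\phi_p,\qquad p=0,1. \tag{4}$$
Here $(e_\sharp,\kappa,\iota)$ is $(e_3,|q|^{-2},0)$ for $s=2$ and $(e_4,\Delta|q|^{-4},1)$ for $s=-2$. The couplings are
$$\begin{aligned}\Lambda_0&=O(r^{-1})(\phi_1,\mathcal X\phi_0,\phi_0),\\ \Lambda_1&=O(r^{-1})(\phi_2,\mathcal X\phi_1,\phi_1)+O(1)(\hat Z\phi_0,\phi_0),\\ \Lambda_2&=b_0\phi_2+b_1\hat Z\phi_1+O(1)(\phi_1,\phi_0).\end{aligned}$$
The field $\mathcal X=O(1)(T,\Omega)$ is horizontal, $\hat Z=Z+aT$, and $b_0=O(r^{-1})$, $b_1=O(1)$ are real.

By construction of the system, eliminating $\phi_1$ from the two equations with $p=0$ gives the Teukolsky equation [MS2, (7.57)–(7.58)]. Let $\mathcal T_s=\mathcal P-s+2s(r-m)e_3-4srT$ and $\Psi=\varpi\phi_0$, with $\varpi=|q|^4$ for $s=2$ and $\varpi=|q|^4\Delta^{-2}$ for $s=-2$. Then
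$$\varpi^{-1}\mathcal T_s\Psi=O(1)(N_0,\,n_0,\,\mathcal E_2\phi_0). \tag{5}$$

For $s=-2$ and $r\le r_+(1+2\delta_{red})$, one uses instead the regular field $\underline A=(\bar q/q)\Psi$. The fields $\underline A_p=\nabla_4^p\underline A$, $p\le 2$, satisfy
$$(\mathcal P+\mathcal E_2)\underline A_p=(2-p)|q|^2\partial_r\Big(\frac\Delta{|q|^2}\Big)e_3\underline A_p+O(1)(e_4,e_1,e_2,1)\underline A_p+\sum_{j<p}O(1)\mathfrak d^{\le1}\underline A_j+\underline N_p. \tag{6}$$
For $p=0$ this reads $\mathcal T_{-2}\Psi=O(1)(\underline N_0,\mathcal E_2\underline A)$, which replaces (5) there. In this region, away from $r=r_+$, the definitions of the $\phi_p$ invert to
$$\underline A_p=\sum_{j\le p}O(1)\phi_j. \tag{7}$$
The coefficients in (6) and (7) may depend on $\tau$, and are bounded with 14 and 15 derivatives respectively.

### 2.3 The theorem

Let $k=11$ for $s=2$ and $k=14$ for $s=-2$. Put $\mathsf m[\psi]=r^{1-\delta}|(T,\partial_r)\psi|^2+r^{-1}|\Omega^{\le1}\psi|^2$, and define
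$$\mathbf E[u](\tau)=\int_{\Sigma_\tau}|\mathfrak d^{\le k+1}u|^2,\qquad \mathbf F[u]=\int_{\mathcal A\cup\Sigma_*}|\mathfrak d^{\le k+1}u|^2+\int_{\Sigma_*}r^2|T\mathfrak d^{\le k}u|^2,$$
$$\mathbf M[u]=\int_{r\notin J}\mathsf m[\mathfrak d^{\le k}u]+\int_{r\in J}|(Y,G,1)\mathfrak d^{\le k}u|^2,\qquad \mathbf X=\sup_\tau\mathbf E+\mathbf M+\mathbf F,$$
$$\|F\|_*^2=\int r^{-1+\delta}|\mathfrak d^{\le k}F|^2 .$$
Subscripts restrict the range of $r$, and $\mathbf E^{(j)}$ is $\mathbf E$ with $k$ replaced by $j$. The size of the data is
$$\begin{aligned}\mathbf D={}&\sum_{p\le2}\Big(\mathbf E[\phi_p](\tau_1)+\|N_p\|_*^2\Big)+\sum_{p\le1}\int r^{1+\delta}|\mathfrak d^{\le k+1}n_p|^2\\&+\sum_{p\le2}\min\Big\{\|\mathfrak d^{\le k}N_p\|_{L^2(r\in J)}\|\mathfrak d^{\le k+1}\phi_p\|_{L^2(r\in J)},\ \int_{r\in J}\tau^{1+\delta}|\mathfrak d^{\le k}N_p|^2\Big\}.\end{aligned}$$
For $s=-2$ we add $\sum_p\big(\mathbf E_{r\le r_{red}}[\underline A_p](\tau_1)+\int_{r\le r_+(1+2\delta_{red})}|\mathfrak d^{\le k}\underline N_p|^2\big)$ to $\mathbf D$.

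**Theorem.** *For $\epsilon$ small enough, $\sum_p\mathbf X[\phi_p]\lesssim\mathbf D$. For $s=-2$, also $\sum_p\mathbf X_{r\le r_{red}}[\underline A_p]\lesssim\mathbf D$. The constants do not depend on $\tau_1,\tau_2,\Sigma_*$ or the perturbation.*

**Translation from [Sz, §4.2].** The regular triplet of [Sz] identifies $\mathfrak s_2(\mathbb C)$ isometrically with our fixed bundle. We set $\phi_p=\boldsymbol\phi_s^{(p)}$, $N_p=|q|^2\mathbf N^{(p)}_{W,s}$, $n_p=\mathbf N^{(p)}_{T,s}$ and $\gamma=\delta_{dec}/2$. In Kerr,
$$|q|^2\dot\square_2-4ia\cos\theta\,\nabla_T=\mathcal P-4a^2\cos^2\theta\,(|q|^2+6mr)|q|^{-4},$$
and the last term, which is real, goes into $\Lambda_p$.

The hypotheses of [Sz] give, with 15 derivatives, $r^2|\Gamma_g|\lesssim\epsilon\min(\tau^{-1/2-\gamma},r\tau^{-1-\gamma})$ and $r|\Gamma_b|\lesssim\epsilon\tau^{-1-\gamma}$. In the frame $\mathfrak d$ they say the following.

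- The perturbation of $r^2\mathbf g^{-1}$ has $TT$ component in $r^3\Gamma_g$ and of size $\lesssim\epsilon$. Its mixed components are in $r^2\Gamma_g$ and the others are in $r\Gamma_b$.
- The perturbations of $re_3$ and $r^2e_4$ are $(r^2\Gamma_g,r\Gamma_b)\mathfrak d$, plus a multiple of $T$ bounded like the $TT$ component.
- The connection is perturbed by $\Gamma_g$ along $e_4$ and by $\Gamma_b$ along $e_1,e_2,e_3$.

These produce error operators as in (3)–(6). The bound $r\ge1/\epsilon$ on $\Sigma_*$ holds after enlarging $\epsilon$ to a multiple of the constant $\epsilon_0$ of [Sz]. For $p=2$, (7) contains the $e_4$-derivative of the Ricci coefficient $\omega$. We count it among the coefficients bounded with 15 derivatives in that region, as is implicit in any top-order comparison of $\phi_2$ with $\nabla_4^2\underline A$. Only the bound on $\underline A_2$ uses this.

The norms of [Sz] use $\{\nabla_3,r\nabla_4,r\nabla\}$ in place of $\mathfrak d$. The quantities $|\mathfrak d^{\le j}u|$, $j\le15$, for the two families are pointwise comparable. The Morawetz and flux norms of [Sz] are bounded by ours: commute the outer derivative inwards, using that $[\nabla_3,r\nabla_4]$ and $[\nabla_3,r\nabla]$ are bounded combinations of $\nabla_3$ and $r^{-1}\mathfrak d^{\le1}$ [GKS, Lemmas 2.2.7–2.2.8]. So the Theorem contains both estimates of [Sz, §4.3.1].

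### 2.4 The quoted estimates on exact Kerr

The following bounds are [MS2, Theorem 7.9 and (12.33)], where they are derived from Millet [Mi]. They hold on exact Kerr for $0<\delta\le\frac13$. First,
$$\begin{aligned}\int_{\tau\le\tau_2-1}r^{-1+\delta}|\mathfrak d^{\le3}\Psi|^2\lesssim{}&\mathbf E^{(13)}[\Psi](\tau_1)+\mathbf E^{(11)}[r^{\frac{1+\delta}2}\nabla_{\partial_r}(r\Psi)](\tau_1)\\&+\int r^{-1+\delta}|\mathfrak d^{\le13}\mathcal T_{-2}\Psi|^2,\end{aligned}\tag{K$-$}$$
where $r$ ranges up to infinity. It is stated there for $\tau_2=\infty$; cutting off the source in time and solving the Cauchy problem gives this form. Second, with $u=r^{-4}\Psi$ and uniformly in $R\ge10m$,
$$\begin{aligned}\int_{r\le R,\ \tau\le\tau_2-1}r^{-1+\frac\delta2}|\mathfrak d^{\le3}u|^2\lesssim{}&R^{1+\frac\delta2}\mathbf E^{(9)}_{r\le2R}[u](\tau_1)+\int_{r\le2R}r^{-1+\frac\delta2}|\mathfrak d^{\le9}(r^{-4}\mathcal T_2\Psi)|^2\\&+\int_{R\le r\le2R}r^{-1+\frac\delta2}\big(|\mathfrak d^{\le9}\nabla_3(ru)|^2+|\mathfrak d^{\le10}u|^2\big).\end{aligned}\tag{K$+$}$$

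## 3. Preliminary estimates

Write $P=\mathcal P-V+\mathcal E_2$ with $V\in\{2,4\}$. Pseudodifferential operators will commute with $T$. Their kernels are supported in $|\tau-\tau'|\le1$ and in a compact range of $r$ away from $\mathcal A$. The usual calculus is then uniform in time.

### 3.1 Error terms

**Lemma 1.** *Let $D$ be a word of length $\le k$ in $\mathfrak d$, and $\psi=Du$.*

(a) *One has $\int|\mathfrak d^{\le k+1-j}\mathcal E_ju|^2\lesssim\epsilon^2\mathbf X[u]$ and $\int_{r\in J}|\mathfrak d^{\le k}\mathcal E_1u||\mathfrak d^{\le k+1}u'|\lesssim\epsilon(\mathbf X[u]\mathbf X[u'])^{1/2}$.*

(b) *Let $A=O(1)(T,\partial_r)+O(r^{-1})(Z,1)$ have real coefficients, possibly multiplied by a time cutoff. Then $|\operatorname{Re}\langle D\mathcal E_2u,A\psi\rangle|\lesssim\epsilon\mathbf X[u]$.*

(c) *Let $B$ be a skew-adjoint pseudodifferential operator of order $2k+1$, and let $v$ vanish near $\tau_1$ and $\tau_2$. Then $|\operatorname{Re}\langle\mathcal E_2v,Bv\rangle|\lesssim\epsilon\sup\mathbf E[v]$.*

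*Proof.* (a) Terms with an integrable weight in $\tau$ are bounded by $\sup\mathbf E$. The others contain a $T$ and lie off $J$, so they are bounded by $\mathbf M$.

(b) Write $D\mathcal E_2u=\mathfrak d_i(h^{ij}\mathfrak d_j\psi)+H$, with $h^{ij}$ real and symmetric. The term $H$ obeys the same bounds as $\mathfrak d^{\le k}\mathcal E_1u$, and $\int_{r\notin J}|A\psi|^2\lesssim\mathbf M[u]$. So (a) handles $H$.

In the main term, two integrations by parts leave a bulk bounded by $|\mathfrak d^{\le1}h^{ij}||\mathfrak d_j\psi|(|\mathfrak d_i\psi|+|A'\psi|)$, with $A'$ of the same form as $A$. By Cauchy–Schwarz, the three values of $\varrho$ give $\epsilon\mathbf M$, $\epsilon\sup\mathbf E$ or their geometric mean. The boundary integrands are $\lesssim\epsilon|\mathfrak d^{\le1}\psi|^2$ on $\Sigma_\tau$ and $\mathcal A$, and $\lesssim\epsilon|\mathfrak d\psi|(r|T\psi|+|\mathfrak d^{\le1}\psi|)$ on $\Sigma_*$.

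(c) Write $B=\sum_DD^*B_1D+B'$, with $B_1$ skew-adjoint of order 1 and $B'$ of order $2k$. The only term not directly bounded by $\epsilon\int\tau^{-1-\gamma}\mathbf E\,d\tau$ is
$$\operatorname{Re}\langle h^{ij}\mathfrak d_jDv,B_1\mathfrak d_iDv\rangle=\tfrac12\langle[h^{ij},B_1]\mathfrak d_jDv,\mathfrak d_iDv\rangle .$$
Split $h^{ij}$ over unit time intervals and use Calderón's bound $\|[h,B_1]\|_{L^2\to L^2}\lesssim\|h\|_{C^1}$ [Ta, §3.6]. ∎

### 3.2 Local energy and redshift

The standard local energy inequality gives, for $0\le t-t'\le4$ and large $R$,
$$\mathbf E_{r\le R}[u](t)+\mathbf F_{\mathcal A}[u](t',t)\lesssim_R\mathbf E_{r\le R+4}[u](t')+\int_{r\le R+4}|\mathfrak d^{\le k}Pu|^2. \tag{8}$$
It also holds for smaller $k$, and for the system (3) with sources $N_p$.

**Lemma 2 (redshift, after [DR]).** *Let $r_+<r'<r''\le r_{red}$. Suppose $Pu=b\,e_3u+O(1)(e_4,e_1,e_2,1)u+F$, with $b$ real and $b\ge0$ at $r=r_+$. Then*
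$$\mathbf X_{r\le r'}[u]\lesssim\mathbf E_{r\le r''}[u](\tau_1)+\int_{r'\le r\le r''}|\mathfrak d^{\le k+1}u|^2+\int_{r\le r''}|\mathfrak d^{\le k}F|^2 .$$

*Proof.* Consider all $\psi=e_3^jDu$ of order $\le k$, with $D$ a word in $T,\Omega$. Since $[e_3,\mathcal P]=-\Delta'e_3^2+4rTe_3+2e_3-2T$,
$$P\psi=(b+j\Delta')e_3\psi+O(1)(T,\Omega,1)\psi'+O(|r-r_+|+\epsilon)\,\mathfrak d\psi'+e_3^jDF,$$
where $\psi'$ runs over the same family.

Use the timelike multiplier $(1+\sigma(r-r_+))(e_3+W)$, cut off on $[r',r'']$. At $r=r_+$ one has $|q|^2\nabla r=W$. So the bulk term proportional to $\sigma$ is the energy–momentum tensor evaluated on $(W,e_3+W)$, which controls $|(T,\Omega,1)\psi|^2$. In the rest of the bulk, $|e_3\psi|^2$ has coefficient $\frac12\Delta'+b+j\Delta'>0$, and every other term has a factor $(T,\Omega,1)\psi'$. For large $\sigma$ the summed bulk is positive definite at $r_+$, hence for $r\le r_{red}$. The future boundary terms are coercive. ∎

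By (6), (7) and induction on $p$, Lemma 2 gives
$$\mathbf X_{r\le r_+(1+2\delta_{red})}[\underline A_p]\lesssim\mathbf D+\sum_{j\le p}\mathbf X[\phi_j]. \tag{9}$$
So it suffices to prove the first assertion of the Theorem.

### 3.3 Two multipliers

The $T$-energy identity is
$$-\operatorname{Re}\big((\mathcal P-V)\psi\,\overline{T\psi}\big)=\partial_\tau\mathcal J^\tau+\partial_r\mathcal J^r+\text{an angular divergence}. \tag{10}$$
For large $r$ we have $\mathcal J^\tau\simeq|\mathfrak d^{\le1}\psi|^2$, because the coefficient of $T^2$ in $\mathcal P$ tends to $a^2\sin^2\theta-2m^2<0$. The flux through $\Sigma_*$ is $\simeq r^2|T\psi|^2+|\mathfrak d^{\le1}\psi|^2$. Indeed, its leading radial part is
$$r^2\big(\tfrac12|\partial_r\psi|^2+x|T\psi|^2-x\operatorname{Re}\partial_r\psi\overline{T\psi}\big),\qquad x=1-h_*'\in[\tfrac12,\tfrac32].$$

Next let $A=fY+\frac12f'+\lambda$, with real $f(r),\lambda(r)$. The operator $\mathcal Q$ commutes with $fY+\frac12f'$, and $[Y,\Delta^{-1}W^2]=4r\Delta^{-1}WG$. Hence, modulo a divergence,
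$$\begin{aligned}-\operatorname{Re}\big((\mathcal P-V)\psi\,\overline{A\psi}\big)\equiv{}&\big(\Delta f'-\tfrac12\Delta'f+\lambda\Delta\big)|Y\psi|^2+\frac{2rf}\Delta\operatorname{Re}(W\psi\overline{G\psi})\\&+\lambda\big(\mathsf q-\Delta^{-1}|W\psi|^2\big)-\tfrac14\big(\Delta(f'+2\lambda)'\big)'|\psi|^2.\end{aligned}\tag{11}$$
Here $\mathsf q\ge c_0|\Omega^{\le1}\psi|^2-C|T\psi|^2$ is the quadratic form of $V-\mathcal Q$.

Let $R_0$ be large and $\zeta$ a nondecreasing cutoff supported in $r\ge R_0$. Take
$$f=\zeta\exp(-2r^{-\delta}/\delta),\qquad\lambda=f\Big(\frac{\Delta'}{2\Delta}-r^{-1-\delta}\Big).$$
The coefficient of $|Y\psi|^2$ in (11) is at least $f\Delta r^{-1-\delta}$. The two terms containing $W\psi$ add up to
$$f\big(r^{1-\delta}|T\psi|^2+O(1)|T\psi|^2+O(r^{-2})|Z\psi|^2\big).$$
Where $\zeta=1$, the last term is $O(r^{-1-\delta})|\psi|^2$. Therefore
$$\text{right side of (11)}\ \ge\ c_0\,\zeta\,\mathsf m[\psi]-C\,1_{\operatorname{supp}\zeta'}|\psi|^2. \tag{12}$$
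The boundary terms are bounded by those of (10). On $\Sigma_\tau$ this uses that the two terms of the form $r^2\operatorname{Re}\partial_r\psi\overline{T\psi}$ in the current cancel, as they do in $\mathcal J^\tau$.

### 3.4 The far region

**Lemma 3.** *If $u$ is supported in $r\ge R$, with $R$ large, then $\mathbf X[u]\lesssim\mathbf E[u](\tau_1)+\|Pu\|_*^2$.*

*Proof.* Let $\psi_j=S^jDu$ have order $\le k$, with $D$ a word in $T,\Omega$. From (2) and $Sr=r(S+1)$,
$$(\mathcal P-V)\psi_j=2jrT\psi_j+\sum_{1\le l<j}c_{jl}\,rT\psi_l+S^jD(Pu-\mathcal E_2u)+O(1)(T,\partial_r)\mathfrak d^{\le k}u .$$
Let $I_j$ be the sum over $D$ of the supremum of the first-order energy of $\psi_j$, its flux, and $\int\big(\mathsf m[\psi_j]+jr|T\psi_j|^2\big)$. Put
$$\Theta_j=\sum_{l<j}I_l+\mathbf E[u](\tau_1)+\|Pu\|_*^2+\|Pu\|_*\mathbf X[u]^{1/2}+(\epsilon+R^{-1+\delta})\mathbf X[u].$$
In (10) the term $2jrT\psi_j$ has the good sign. With Lemma 1(b), we find that the energy, the flux and $j\int r|T\psi_j|^2$ are $\lesssim\Theta_j$.

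For $j\ge1$ we have $r\partial_r\psi_j=S^{j-1}D(S-1)Su$, and by (2),
$$(S-1)Su=2rTSu+(V-\mathring\Delta)u-\mathcal Ru-\mathcal E_2u+Pu .$$
The term with $\mathring\Delta$ is controlled by $I_{j-1}$. It follows that $\int r|\partial_r\psi_j|^2\lesssim\Theta_j$.

Now apply (12), with $\zeta=1$ on the support of $u$. The products $r|T\psi_l||A\psi_j|$, $1\le l\le j$, are handled by Cauchy–Schwarz and the bounds just proved. Thus $I_j\lesssim\Theta_j$. Induct on $j$ and absorb the multiples of $\mathbf X[u]$. ∎

For $p\le1$, the transport equation gives a better angular weight. Set
$$\mathbf B[u]=\int_{r\ge10m}r^{-1+\delta}|\Omega^{\le1}\mathfrak d^{\le k}u|^2 .$$

**Lemma 4.** *For $p\le1$ and large $R$,*
$$\mathbf B[\phi_p]\lesssim R^\delta\mathbf X[\phi_p]+R^{-1}\mathbf X[\phi_{p+1}]+\|F_p\|_{*,\,r\ge R}^2+\mathbf D .$$

*Proof.* For large $r$, (4) expresses $(S-2rT)\phi_p$ if $s=2$, and $S\phi_p$ if $s=-2$, as
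$$O(1)n_p+O(r^{-1})(\phi_p,\phi_{p+1})+r^{-\iota}\big(O(1)T+O(r^{-1})Z+\mathcal E_1\big)\phi_p. \tag{13}$$
Insert this in (2), using $(S-1-2rT)S=(S-1)(S-2rT)$ if $s=2$. For $\psi=D\phi_p$ of order $\le k$, equation (3) becomes $(V_p-\mathring\Delta)\psi=DF'+\mathfrak d^{\le1}H$, where
$$F'=-F_p+O(r)\mathfrak d^{\le1}n_p+\big(O(1)T+O(r^{-1})\mathfrak d^{\le1}\big)\phi_{p+1},$$
$$|H|\lesssim|T\mathfrak d^{\le k}\phi_p|+(r^{-1}+\epsilon\tau^{-1/2-\gamma})|\mathfrak d^{\le k+1}\phi_p|.$$

Pair with $r^{-1+\delta}\bar\psi$, cut off on $[R,2R]$, and integrate by parts once. Cauchy–Schwarz handles $F'$. The bulk term with $H$ is $\lesssim\mathbf X[\phi_p]$, since $\int|H|^2\lesssim\mathbf X[\phi_p]$ and $-2+2\delta\le-1-\delta$.

The terms on $\Sigma_\tau$ are bounded by the energy. The term on $\Sigma_*$ is $\int r^\delta|H||\psi|\lesssim\mathbf X[\phi_p]$, by the flux and the trace inequality $r\int_{S^2}|\psi|^2\lesssim\mathbf E[\phi_p](\tau)$. Finally, $r\le2R$ contributes at most $CR^\delta\mathbf M[\phi_p]$ to $\mathbf B$. ∎

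## 4. The top-order estimate for one wave equation

We now consider sequences of domains, perturbations and fields with $\epsilon\to0$. We omit the index and pass to subsequences freely. Let $\|\cdot\|_j$ be the spacetime $H^j$ norm on $\{r\le R\}$. A statement about it is meant for every fixed $R$. Assume $\tau_2-\tau_1\ge4$.

For $t\in[\tau_1+3,\tau_2]$, let $\chi_t(\tau)$ be a translate of a fixed cutoff that decreases from 1 to 0 on $[t-1,t-\frac12]$. Choose it so that $\vartheta=(-\chi_t\chi_t')^{1/2}$ is smooth, and positive inside that interval. Fix a cutoff $\zeta_J(r)$ equal to 1 on $J$ and supported in $(r_{red},11m)$.

**Proposition 5.** *Let $Pu=F$, with $\mathbf X[u]=O(1)$ and $\mathbf E[u](\tau_1)+\|u\|_k+\|F\|_*=o(1)$. Suppose that, uniformly in $t$,*
$$\operatorname{Re}\int\chi_t^2\zeta_J\,T^kF\,\overline{T^{k+1}u}=o(1). \tag{14}$$
*Then $\mathbf X[u]=o(1)$.*

### Symbols

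For a covector $\xi$, let $\omega,\ell,w,g,\eta$ be the values of $-\xi$ on $T,Z,W,G,e_3$. Let $K=|q|^2(\xi(e_1)^2+\xi(e_2)^2)$. The principal symbol of $-\mathcal P$ is
$$\mathsf p=\Delta\,\xi(Y)^2-\Delta^{-1}w^2+K=\Delta\eta^2-2\eta w+K .$$
In particular,
$$r>r_+\ \text{ and }\ \mathsf p=w=0\quad\Longrightarrow\quad\xi=0. \tag{15}$$
We use (15) through the usual elliptic estimate. If operators $B_i$ of orders $d_i$ have no common characteristic covector near the support of a compactly supported $v$, then
$$\|v\|_j\lesssim\sum_i\|B_iv\|_{j-d_i}+\|v\|_{j-1}. \tag{16}$$
The same holds microlocally.

The trapped set is $\mathcal K=\{r>r_+,\ \mathsf p=\xi(Y)=g=0\}$. Since $|w-|q|^2\omega|\le|a|\sqrt K$, on $\mathcal K$ we have $|1-c|q|^2|\le|a|/\sqrt\Delta$. This fails near $r_+$ and for $r\ge10m$. So $\mathcal K$ lies over the interior of $J$.

A dot denotes the Hamilton derivative of $\mathsf p$. In ingoing coordinates $\eta$ is the momentum conjugate to $r$, so
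$$\dot\omega=0,\qquad \dot\eta=-\eta(\Delta'\eta-4r\omega),\qquad\dot r=2(\Delta\eta-w). \tag{17}$$
Let $\Xi=\{\mathsf p=0,\ \dot\tau>0\}$, modulo dilations and time translations. On $\Xi$ we have $\eta\ge0$. Equality holds only in the direction $e_3$, where $\omega>0$ and $\dot r<0$. Elsewhere $\dot r=\Delta\eta-K/\eta$. On $\mathcal K$ we have $\dot\eta=0$.

### Proof of Proposition 5

By Lemma 1(a), $\|\mathcal Pu\|_{k-1}=o(1)$. By (8), the local energy is $o(1)$ on $[\tau_1,\tau_1+3]$. Choose any sequence of times $t$ and write $\chi=\chi_t$. Let $v$ be $\chi u$, also cut off on $[\tau_1,\tau_1+1]$.

**Step 1: two measures.** By (16) for $(\mathcal P,Y,G)$, the sequence $v$ is bounded in $H^{k+1}$ microlocally away from $\mathcal K$. The sequence $\vartheta u$ is bounded in $H^{k+1}$ everywhere. Both tend to 0 in $H^k$. Along a subsequence, the limits
$$\mu(b)=\lim\langle\operatorname{Op}(b)v,v\rangle,\qquad\nu(b)=\lim\langle\operatorname{Op}(b)\vartheta u,\vartheta u\rangle$$
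therefore exist for $\tau$-independent even symbols $b$ of degree $2k+2$ with compact support in $r$. For $\mu$ we require microsupport away from $\mathcal K$. By Gårding's inequality, $\mu$ and $\nu$ are nonnegative measures [Gé]. They live on $\{\mathsf p=0\}$, since $\|\mathcal Pu\|_{k-1}=o(1)$. Identifying $\xi$ with $-\xi$, we view them on $\Xi\setminus\mathcal K$ and $\Xi$.

Let $\alpha$ be a real odd symbol of degree $2k+1$, supported away from $\mathcal K$, with self-adjoint quantization $B$. Then $\langle i[\mathcal P,B]v,v\rangle=2\operatorname{Im}\langle\mathcal Pv,Bv\rangle$. Up to terms that are $o(1)$ in $H^k$, we have $\mathcal Pv=[\mathcal P,\chi]u-\mathcal E_2v$. Lemma 1(c) removes the last term, and $[\mathcal P,\chi]$ has symbol $i\chi'\dot\tau$. In the limit,
$$\mu(\dot\alpha)=2\nu(\alpha\dot\tau). \tag{18}$$

**Step 2: no superradiance.** Fix $C_0$ so large that $C_0\ge8r/\Delta'$ everywhere, and $\eta<C_0\omega$ on $\Xi\cap\{r\ge3m\}$. On $\{\eta\ge C_0\omega\}$ we have $\eta>0$, and (17) gives $\dot\eta\le-\frac12\Delta'\eta^2<0$. In particular this compact set misses $\mathcal K$.

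Let $h(x)$ be smooth and nonincreasing, equal to 1 for $x\le0$, positive for $x<1/C_0$ and zero otherwise. Let $\zeta(r)$ increase from 0 near $\mathcal A$ to 1 at $r_+$. On $\Xi$ put
$$\alpha=\zeta\,\eta^{2k+1}h(x),\qquad x=\omega/\eta,$$
and extend it to an odd symbol. Since $\dot r<0$ for $r<r_+$,
$$\dot\alpha=\zeta'\dot r\,\eta^{2k+1}h+\zeta\,\dot\eta\,\eta^{2k}\big((2k+1)h-xh'\big)\le0 .$$
As $\alpha\ge0$, both sides of (18) vanish. Hence, over $r>r_+$, both measures are supported in $\{\eta\le C_0\omega\}$. On that set $\omega>0$.

On the same set, $\dot r<0$ at $r=r_+$. Otherwise $K=w=0$, which forces $\omega=0$. By compactness, $\dot r<0$ on it for $r_+\le r\le r_1$, for some $r_1\in(r_+,r_{red})$.

**Step 3: energy.** Fix $r_+<r'<r''<r_1$. Now let $\zeta$ increase from 0 to 1 within $(r_+,r_1)$, with $\zeta'>0$ on $[r',r'']$. Integrate (10) for $\psi=T^ku$ against $\chi^2\zeta$. The source contributes $o(1)$, by (14) near $J$, by $\|F\|_*=o(1)$ off $J$, and by Lemma 1(b). Thus
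$$\int2\vartheta^2\zeta\,\mathcal J^\tau-\int\chi^2\zeta'\mathcal J^r+\int_{\Sigma_*}\chi^2\,(\text{flux})=o(1). \tag{19}$$

As quadratic forms in $u$, the densities $\mathcal J^\tau$ and $\mathcal J^r$ have symbols $\frac12\omega^{2k+1}\dot\tau$ and $\frac12\omega^{2k+1}\dot r$ on $\Xi$. Split the first integral with a cutoff $\zeta_0(r)$ that equals 1 up to an arbitrarily large radius. Its near part and the second term of (19) converge to
$$\nu(\zeta\zeta_0\,\omega^{2k+1}\dot\tau)\qquad\text{and}\qquad\tfrac12\mu(-\zeta'\dot r\,\omega^{2k+1}).$$
Both are nonnegative by Step 2. The far part and the flux are pointwise coercive. So all four terms tend to 0.

We conclude that $\nu=0$ over $r\ge r'$, and that $\|v\|_{k+1}=o(1)$ over $[r',r'']$. The $\vartheta^2$-averaged far energy of $\psi$ and its $\chi^2$-weighted flux are also $o(1)$.

**Step 4: large radii and fixed times.** Integrate (11) for $\psi$ against $\chi^2$, with the multiplier of (12) and its cutoff equal to 1 for $r\ge R_0+1$. The boundary terms are $o(1)$ by Step 3. The error in (12) is $\lesssim\|u\|_k^2=o(1)$. Hence $\omega^{2k+2}\mu=0$, and so $\mu=0$, over $r>R_0+1$. That is, $\|v\|_{k+1}=o(1)$ on compact ranges of $r$ there.

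Lemma 2 and Step 3 give $\mathbf X_{r\le r'}[u]=o(1)$ up to time $t-\frac34$. Since $\nu=0$ over $r\ge r'$, some slice in $[t-\frac78,t-\frac34]$ has local energy $o(1)$. By (8), so does $\Sigma_t$. The sequence $t$ was arbitrary, so
$$\sup_\tau\mathbf E_{r\le R}[u]=o(1)\quad\text{for every }R .$$
Now take $t=\tau_2$. On the whole time interval we obtain $\|u\|_{k+1}=o(1)$ over $[r',r'']$ and over $[R_0+2,R]$. By Lemma 2, $\mathbf X_{r\le r'}[u]=o(1)$.

**Step 5: trapping.** Cut off $v$ also in $r$, within $[r',r'']$ and $[R_0+2,R_0+3]$, and keep the name $v$. By Step 4, $\|Pv\|_k=o(1)$.

Let $\psi=T^iZ^jv$ with $i+j=k-1$. Take the Fourier transform $\hat\psi$ in the Boyer–Lindquist time and azimuth, so that $Y=\partial_r$. From $w=(r^2+a^2)\omega+a\ell$, $g=\omega-cw$ and (1),
$$\partial_r(gw)=2r\omega^2-4rc\,\omega w-c'w^2=2rg^2+c^2\beta w^2 .$$
Apply (11) at each frequency, with $f=\sqrt\Delta\,gw$ and $\lambda=0$. Then $A$ is a skew-adjoint differential operator of order 3, and
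$$\int\Delta^{3/2}(2rg^2+c^2\beta w^2)|\partial_r\hat\psi|^2+\frac{2r}{\sqrt\Delta}\,g^2w^2|\hat\psi|^2=-\operatorname{Re}\langle(\mathcal P-V)\psi,A\psi\rangle+O(\|v\|_k^2). \tag{20}$$

On the right, the part coming from $\mathcal E_2$ is $o(1)$ by Lemma 1(c). In the part coming from $Pv$, move one factor $T$ or $Z$ from $A$ onto the source. This bounds it by $\|Pv\|_k(\|Yv\|_k+\|v\|_k)=o(1)$. Therefore $WT^iZ^jYv$ and $WT^iZ^jGv$ tend to 0 in $L^2$.

By (15), the family $(\mathcal P,WT^{k-1},WZ^{k-1})$ is elliptic. Moreover $\|\mathcal P(Y,G)v\|_{k-2}\lesssim\|\mathcal Pv\|_{k-1}+\|v\|_k=o(1)$. So (16) gives $\|(Y,G)v\|_k=o(1)$. Off $J$ the family $(\mathcal P,Y,G)$ is elliptic, so $\|v\|_{k+1}=o(1)$ there.

We have shown that $\mathbf X_{r\le R}[u]=o(1)$ for every $R$. Lemma 3, applied to $u$ cut off at a large fixed radius, completes the proof. ∎

## 5. Proof of the Theorem

Suppose the Theorem fails. Since $\mathbf X$ and $\mathbf D$ are homogeneous of degree 2, there is a sequence with
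$$\epsilon\to0,\qquad\sum_p\mathbf X[\phi_p]=1,\qquad\mathbf D\to0 .$$
Either entry of the minimum in $\mathbf D$ gives
$$\int_{r\in J}|\mathfrak d^{\le k}N_p||\mathfrak d^{\le k+1}\phi_p|=o(1). \tag{21}$$
Assume $\tau_2-\tau_1\ge4$ until the last paragraph.

**Step A: $\|\phi\|_0=o(1)$.** Lemma 4 gives $\mathbf B[\phi_0]=O(1)$. We claim that, for large $R$,
$$\limsup\int_{r\le R,\ \tau\le\tau_2-1}r^{-1+\delta/2}|\mathfrak d^{\le3}\phi_0|^2\lesssim R^{-\delta/2}. \tag{22}$$
By (5), Lemma 1(a) and (9) with $p=0$, we have $\|\mathcal T_s\Psi\|_{k-1}=o(1)$.

For $s=2$, use (K$+$). In its last integral, the first term is $o(1)+O(R^{-1})$ by (4). The second is $\lesssim R^{-\delta/2}\mathbf B[\phi_0]$. This proves (22).

For $s=-2$, first note that
$$\int_{r\ge R_0}r^{-1+\delta}|\mathfrak d^{\le15}\phi_0|^2=O(1). \tag{23}$$
Indeed, $\mathbf B$ controls the words of length $\le14$ and those containing $\Omega$. The norm $\mathbf M$ controls those containing $T$. Equation (13) controls $S^{15}\phi_0$.

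Let $\zeta_R$ decrease from 1 to 0 on $[R,2R]$. Define a field on the full Kerr slab by
$$\tilde\Psi=\zeta_R\Psi-\frac1r\int_R^r\zeta_R'(\rho)\,\rho\,\Psi(\rho)\,d\rho .$$
Then $\tilde\Psi=\Psi$ for $r\le R$, and $S\tilde\Psi=\zeta_RS\Psi$. Since $\mathcal T_{-2}=-2rTS+O(1)\mathfrak d^{\le2}$, for $r\ge R$ we get
$$\mathcal T_{-2}\tilde\Psi=\zeta_R\mathcal T_{-2}\Psi+O(1)\mathfrak d^{\le2}\tilde\Psi+O(1)\zeta_R\mathfrak d^{\le2}\Psi .$$
Cauchy–Schwarz and (23) give $\int_{r\ge R}r^{-1+\delta/2}|\mathfrak d^{\le15}\tilde\Psi|^2\lesssim R^{-\delta/2}$. The initial terms of (K$-$) are $\lesssim_R\mathbf D$, because $\nabla_{\partial_r}(r\tilde\Psi)=\zeta_RS\Psi+O(r^{-1})\tilde\Psi$. So (K$-$), with $\delta/2$ in place of $\delta$, proves (22).

Letting $R\to\infty$, we get $\|\phi_0\|_1=o(1)$ for $\tau\le\tau_2-1$. Then (4) gives $\|\kappa\phi_1\|_0=o(1)$ there. The zero of $\kappa$ at $r_+$ is harmless, since $\int_{|r-r_+|<x}|\phi_1|^2\lesssim x\|\phi_1\|_1^2$. As $\|\phi_1\|_k=O(1)$, interpolation gives $\|\phi_1\|_1=o(1)$. The same argument then applies to $\phi_2$. Finally, (8) for the system at order 0 covers the last unit of time.

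**Step B: $\|\phi\|_k=o(1)$.** By interpolation, $\|\phi\|_{k-1}=o(1)$, so $\|\mathcal P\phi_p\|_{k-2}=o(1)$. Interpolation also gives the claim off $J$ and on unit time intervals, where $\phi$ is bounded in $H^{k+1}$.

Let $v$ be $\zeta_J\phi_p$, cut off near $\tau_1$ and $\tau_2$. The fields $Yv$ and $Gv$ are bounded in $H^k$, so they tend to 0 in $H^{k-1}$. By (1), $[Y,G/c]=\beta T$. Hence
$$\int\beta|T^kv|^2=\langle[Y,G/c]T^{k-1}v,T^kv\rangle\lesssim\|Gv\|_{k-1}\|Yv\|_k+\|Yv\|_{k-1}\|Gv\|_k=o(1).$$
By (15), the family $(\mathcal P,G,T^k)$ is elliptic, and (16) gives the claim. It follows that $\|\mathcal P\phi_p\|_{k-1}=o(1)$.

**Step C: $\phi_0$ and $\phi_1$ are not trapped.** Let $p\le1$. By (4) and Step B, $\|e_\sharp\phi_p\|_k=o(1)$. The family $(\mathcal P,Y,e_\sharp)$ is elliptic by (15). Applying (16) to the same cutoff of $\phi_p$ gives
$$\|\phi_p\|_{k+1}^2\lesssim\mathbf X[\phi_p]+o(1). \tag{24}$$

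Let $\psi=D\phi_p$ have order $\le k$. By (24), $\|P\psi\|_0=O(1)$. Pair $P\psi$ with $\zeta_0(r)\bar\psi$, where $\zeta_0$ is a cutoff at a large radius. The boundary terms are $o(1)$, because the squared $L^2$ norm of the trace of $\psi$ is $\lesssim\|\psi\|_0\|\psi\|_1=o(1)$. We obtain
$$\int\zeta_0|q|^2\big(|e_1\psi|^2+|e_2\psi|^2-\operatorname{Re}e_3\psi\overline{e_4\psi}\big)=o(1).$$
The last term contains $e_\sharp\psi$, so it is $o(1)$. Since $\mathcal X$ is horizontal,
$$\|\mathcal X\phi_p\|_k=o(1). \tag{25}$$

**Step D: induction on $p$.** Suppose $\mathbf X[\phi_j]+\mathbf B[\phi_j]=o(1)$ for $j<p$. We check the hypotheses of Proposition 5 for $\phi_p$.

First, $\|F_p\|_*=o(1)$. The terms of $\Lambda_p$ with coefficient $O(r^{-1})$ are $o(1)$ on $r\le R$, by Step B and (25). On $r\ge R$ they contribute $O(R^{-2+2\delta})$ to $\|F_p\|_*^2$. The other terms of $\Lambda_p$ involve only $\phi_j$ with $j<p$. They are $o(1)$ by the induction hypothesis and (24).

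For $p\le1$, (14) now follows from (24). For $p=2$, put $\psi_j=T^k\phi_j$ and $\varsigma=\chi_t^2\zeta_J$. We know that
$$\|\psi_0\|_1+\|\psi_1\|_1+\|\psi_2\|_0=o(1).$$
The terms $N_2$ and $\mathcal E_1\phi$ are covered by (21) and Lemma 1(a). The term $b_0\psi_2$ gives $\frac12\int\varsigma b_0T|\psi_2|^2=o(1)$. The terms $O(1)(\psi_0,\psi_1)$ are $o(1)$ after an integration by parts in $T$.

It remains to treat $\operatorname{Re}\int\varsigma b_1\hat Z\psi_1\overline{T\psi_2}$. Since $T=G+cW$, we can write $T=b\,e_\sharp+O(1)(Y,G)$ with $b$ real. The part with $(Y,G)\psi_2$ is $o(1)$, as these are bounded in $L^2$. Two integrations by parts give
$$\operatorname{Re}\int\varsigma bb_1\,\hat Z\psi_1\,\overline{e_\sharp\psi_2}=\operatorname{Re}\int\varsigma bb_1\,e_\sharp\psi_1\,\overline{\hat Z\psi_2}+o(1).$$
By (4), $e_\sharp\psi_1=\kappa\psi_2+O(1)(\psi_1,T^kn_1)+T^k\mathcal E_1\phi_1$. As $\kappa bb_1$ is real, the first term gives $\frac12\int\varsigma\kappa bb_1\hat Z|\psi_2|^2=o(1)$. The second is $o(1)$ after an integration by parts in $\hat Z$. The third is $o(1)$ by Lemma 1(a). This proves (14).

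Proposition 5 gives $\mathbf X[\phi_p]=o(1)$. For $p\le1$, Lemma 4 then gives $\limsup\mathbf B[\phi_p]\lesssim R^{-1}$ for all large $R$, so $\mathbf B[\phi_p]=o(1)$. This closes the induction and contradicts $\sum_p\mathbf X[\phi_p]=1$.

Finally, suppose $\tau_2-\tau_1\le4$. Then (8) for the system gives $\mathbf X_{r\le R}[\phi_p]+\|\phi_p\|_{k+1}^2=o(1)$ directly. The induction of Step D goes through with Lemma 3 in place of Proposition 5, and gives the same contradiction. ∎

## References

- [AB] L. Andersson, P. Blue, *Hidden symmetries and decay for the wave equation on the Kerr spacetime*, arXiv:0908.2265.
- [Bu] N. Burq, *Semi-classical estimates for the resolvent in nontrapping geometries*, Int. Math. Res. Not. (2002).
- [DHRT] M. Dafermos, G. Holzegel, I. Rodnianski, M. Taylor, *Quasilinear wave equations on Kerr black holes in the full subextremal range $|a|<M$*, arXiv:2410.03639.
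- [DR] M. Dafermos, I. Rodnianski, *Lectures on black holes and linear waves*, arXiv:0811.0354.
- [DRSR] M. Dafermos, I. Rodnianski, Y. Shlapentokh-Rothman, *Decay for solutions of the wave equation on Kerr exterior spacetimes III*, arXiv:1402.7034.
- [Dy] S. Dyatlov, *Asymptotics of linear waves and resonances with applications to black holes*, Comm. Math. Phys. 335 (2015).
- [Gé] P. Gérard, *Microlocal defect measures*, Comm. Partial Differential Equations 16 (1991).
- [GKS] E. Giorgi, S. Klainerman, J. Szeftel, *Wave equations estimates and the nonlinear stability of slowly rotating Kerr black holes*, Pure Appl. Math. Q. 20 (2024).
- [HK] L. He, S. Klainerman, *A physical space derivation of Morawetz-energy estimates in Kerr spacetimes with large angular momentum*, arXiv:2607.08958.
- [Ma] S. Ma, *Uniform energy bound and Morawetz estimate for extreme components of spin fields in the exterior of a slowly rotating Kerr black hole II*, Comm. Math. Phys. 377 (2020).
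- [Mi] P. Millet, *Optimal decay for solutions of the Teukolsky equation on the Kerr metric for the full subextremal range $|a|<M$*, arXiv:2302.06946.
- [MS1] S. Ma, J. Szeftel, *Energy-Morawetz estimates for the wave equation in perturbations of Kerr*, arXiv:2410.02341.
- [MS2] S. Ma, J. Szeftel, *Energy-Morawetz estimates for Teukolsky equations in perturbations of Kerr*, arXiv:2603.23437.
- [ST] Y. Shlapentokh-Rothman, R. Teixeira da Costa, *Boundedness and decay for the Teukolsky equation on Kerr in the full subextremal range $|a|<M$: physical space analysis*, arXiv:2302.08916.
- [Sz] J. Szeftel, *Teukolsky equations in perturbations of Kerr*, arXiv:2609.40315.
- [Sz2] J. Szeftel, *Kerr stability in the full subextremal range*, arXiv:2609.40068.
- [Ta] M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Birkhäuser, 1991.
- [Va] A. Vasy, *Microlocal analysis of asymptotically hyperbolic and Kerr–de Sitter spaces*, Invent. Math. 194 (2013).
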